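\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=16cm, hmarginratio=1:1]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\LC}{\mathrm{LC}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mult}{Mult}

\begin{document}

\title[Tensor products with a snake module]{On the simplicity of tensor products with a snake module, via $R$-matrices and paths}
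\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bittmann and Li characterized the simplicity of a tensor product of two simple $U_q(\widehat{\mathfrak{sl}_k})$-modules by two matching conditions, when both factors are snake modules or one factor is a fundamental module at an extremal node. We give a short proof which treats both cases at once and makes no use of $p$-adic groups. The pole order of the normalized $R$-matrix is already attained on one of its blocks. For a snake module this block is a diagonal matrix indexed by non-overlapping paths, and Hall's marriage theorem turns its regularity into the matching condition. The argument only needs one factor to be a snake module, so it also proves the extension conjectured by Bittmann and Li.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $k\ge 2$ and a non-zero complex number $q$ of infinite multiplicative order. The simple finite-dimensional modules $L(M)$ of the quantum affine algebra $U_q(\widehat{\mathfrak{sl}_k})$ are indexed by dominant monomials $M$ \cite{CP94} or, after the usual restriction on spectral parameters, by multisegments $\m_M$. One would like to read off from $M$ and $M'$ whether $L(M)\otimes L(M')$ is simple. This problem is central to the monoidal categorification of cluster algebras \cite{HL10}.

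For $p$-adic general linear groups, which correspond to large $k$, Lapid and M\'inguez \cite{LM16} solved the problem when one multisegment is a \emph{ladder}. The modules attached to ladders are the \emph{snake modules} of Mukhin and Young \cite{MY12}. Bittmann and Li \cite{BL22} found the version $\LC_k$ of the Lapid--M\'inguez matching condition which suits an arbitrary $k$. Their main theorem \cite[Theorem 1.1]{BL22} establishes the resulting criterion in two cases: for two snake modules, and for any simple module tensored with a fundamental module at an extremal node. Their proof passes to $p$-adic groups by Schur--Weyl duality and a quotient of categories. The first case then requires Gurevich's decomposition of a product of two ladders \cite{Gur21} and a recursive analysis of its tiling algorithm. The second requires the description of the socle of a product with a supercuspidal representation.

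We give a direct proof of the following statement.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $L(M)$ and $L(M')$ be simple $U_q(\widehat{\mathfrak{sl}_k})$-modules, at least one of which is a snake module. Then $L(M)\otimes L(M')$ is simple if and only if both $\LC_k(\m_M,\m_{M'})$ and $\LC_k(\m_{M'},\m_M)$ hold.
\end{theorem}

Every fundamental module is a snake module, so this contains both cases of \cite[Theorem 1.1]{BL22}. In full, it is \cite[Conjecture 5.10]{BL22}.

The proof has three steps. Let $V$ be a snake module and $W$ a simple module with highest weight vector $w$. First, $V\otimes W$ is simple exactly when the two normalized $R$-matrices between $V$ and $W$ have no pole at $z=1$. Second, a non-zero morphism $V\otimes W\to W\otimes V$ has a non-zero block $V\otimes w\to w\otimes V$, so a pole can always be seen on this block. The block of the $R$-matrix is diagonal, with one explicit entry for each tuple of non-overlapping paths. An entry has a pole when its paths meet more points of the highest weight of $W$ than the highest paths do. Third, such a tuple exists exactly when Hall's condition fails for the graph defining $\LC_k$. Apart from standard facts on the coproduct and the universal $R$-matrix, the only input from representation theory is the path formula for the $q$-character of a snake module.

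Several ingredients come from earlier work. The first step is due to Nazarov and Tarasov \cite{NT02} for Yangian modules attached to skew diagrams, and to Kang, Kashiwara, Kim and Oh \cite{KKKO15} in general; we include the argument. The diagonal entries were computed by Frenkel and Mukhin \cite{FM01}, who used them to locate poles for fundamental modules. Triangularity arguments like the one in the second step are common in the subject, see for instance \cite{C02,H10}, and Zhang \cite{Z23} has derived polynomiality results for $R$-matrices from Drinfeld--Cartan series. The work closest to ours is that of Cao, Fujita and Murakami \cite[Theorem 5.29]{CFM26}. They bound the pole order from below by a tropical evaluation of the $q$-character, and use monoidal categorification to prove equality when one of the modules is a cluster monomial. Prime snake modules are cluster variables \cite{DLL19}, and Proposition~\ref{prop:pole}(1) below should be regarded as their formula, written in terms of paths. Our contribution is a proof of it by the elementary Lemma~\ref{lem:corner}, without cluster algebras, and its comparison with $\LC_k$ in Proposition~\ref{prop:hall}. No result of \cite{BL22,CFM26,Gur21,LM16} is used.

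Section~\ref{sec:prelim} collects the facts that we quote. In Section~\ref{sec:criterion} we recall the condition $\LC_k$, state two intermediate propositions, and deduce the theorem from them. They are proved in Section~\ref{sec:proofs}.

\subsection*{Notations}
\begin{itemize}
\item $\Mult_k$ the multisegments with lengths less than $k$, $L(\m)$ the simple module of $\m$, $\m^\vee$ the reflected multisegment, Section~\ref{subsec:modules}.
\item $\sP_\Delta$ the paths of a segment, $\alpha_\Delta$ and $\beta_\Delta$ the extreme ones, $\overline{\sP}_\m$ the non-overlapping tuples, $\n(\p)$ the number of points of $\n$ met by $\p$, Section~\ref{subsec:paths}.
\item $R_{V,W}(z)$ the normalized $R$-matrix, $\oo(V,W)$ its pole order at $1$, Section~\ref{subsec:R}.
\item $\prec_k$, $\LC_k(\m,\n)$ and the deficiency $\delta_k(\m,\n)$, Section~\ref{subsec:LC}.
\end{itemize}

\section{Quantum affine algebras and \texorpdfstring{$R$}{R}-matrices}\label{sec:prelim}

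\subsection{Quantum affine algebras}

Let $U=U_q(\widehat{\mathfrak{sl}_k})$, with trivial central charge and Drinfeld generators $x^\pm_{i,r}$, $h_{i,r}$, $K_i^{\pm1}$ for $1\le i<k$. As in \cite{BL22,C02,FM01}, the coproduct of the Chevalley generators is
\[
\Delta_U(x_i^+)=x_i^+\otimes1+K_i\otimes x_i^+,\qquad
\Delta_U(x_i^-)=x_i^-\otimes K_i^{-1}+1\otimes x_i^-.
\]
We grade $U$ by giving degree $\pm1$ to $x^\pm_{i,r}$ and degree $0$ to $h_{i,r}$ and $K_i$. Then for all $r\in\ZZ$,
\begin{equation}\label{eq:coproduct}
\Delta_U(x^+_{i,r})\in x^+_{i,r}\otimes1+U_{\le0}\otimes U,\qquad
\Delta_U(x^-_{i,r})\in 1\otimes x^-_{i,r}+U\otimes U_{\ge0}.
\end{equation}
Indeed, this is clear for $r=0$. It propagates to all $r$ by taking commutators with $\Delta_U(h_{i,\pm1})$, which lies in $h_{i,\pm1}\otimes1+1\otimes h_{i,\pm1}+U_{<0}\otimes U_{>0}$ by \cite{Da98}.

\subsection{Finite dimensional modules and multisegments}\label{subsec:modules}

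All modules are finite-dimensional and of type 1; we refer to \cite{CP94,FM01} for their basic theory. We write $V(z)$ for the module $V$ with its spectral parameter shifted by $z$. The joint generalized eigenspaces of the $h_{i,r}$ and $K_i$ are the \emph{$l$-weight spaces}, and are labelled by monomials in variables $Y_{i,a}^{\pm1}$. Following \cite{BL22}, we only use the variables $Y_{i,s}:=Y_{i,q^s}$ with $i+s$ odd. We set
\[
A_{i,s+1}=Y_{i,s}Y_{i,s+2}Y_{i-1,s+1}^{-1}Y_{i+1,s+1}^{-1},\qquad\text{where } Y_{0,\ast}=Y_{k,\ast}=1.
\]

A simple module $W$ is graded by \emph{depth}: $W_d$ is the sum of the weight spaces whose weight is the highest weight minus a sum of $d$ simple roots. Thus $U_eW_d\subset W_{d-e}$. We have $W_{d+1}=\sum_{i,r}x^-_{i,r}W_d$ for $d\geq 0$, and the highest weight line $W_0$ is the common kernel of the $x^+_{i,r}$.

A \emph{segment} is an interval of integers $\Delta=[a,b]$ with $a\le b$, and $\overleftarrow{\Delta}=[a-1,b-1]$. The \emph{point} of $\Delta$ is
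\[
(\ell,s)=(b-a+1,\,-a-b).
\]
Let $\Mult_k$ be the set of finite formal sums of segments of length $\ell<k$. Sending a segment to the variable $Y_{\ell,s}$ identifies $\Mult_k$ with the set of dominant monomials. We denote by $\m_M$ the multisegment of $M$, and put $L(\m_M)=L(M)$.

Set $[a,b]^\vee=[1-a,k-1-b]$ and extend $\vee$ additively to $\Mult_k$. On monomials this is the substitution $Y_{i,s}\mapsto Y_{k-i,-s-k}$. Let $\sigma$ be the automorphism $x^\pm_{i,r}\mapsto -x^\mp_{i,-r}$ of $U$, composed with a suitable spectral shift. It reverses the coproduct, and by \cite[Section 2]{C02} the pull-back along $\sigma$ satisfies
\begin{equation}\label{eq:sigma}
(V\otimes W)^\sigma\cong W^\sigma\otimes V^\sigma,\qquad V(z)^\sigma=V^\sigma(z^{-1}),\qquad L(\m)^\sigma\cong L(\m^\vee),
\end{equation}
where the first isomorphism is the flip.

\subsection{Snake modules and paths}\label{subsec:paths}

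A \emph{path} is a function $p:\{0,\dots,k\}\to\ZZ$ such that $|p(\ell+1)-p(\ell)|=1$ and $\ell+p(\ell)$ is odd for all $\ell$. The pointwise maximum and minimum of two paths are paths. For $\Delta=[a,b]$ of length less than $k$, let $\sP_\Delta$ be the set of paths with $p(0)=1-2a$ and $p(k)=k-1-2b$. Equivalently, these are the paths with $\alpha_\Delta\le p\le\beta_\Delta$, where
\begin{equation}\label{eq:extreme}
\begin{aligned}
\alpha_\Delta(\ell)&=\max(1-2a-\ell,\ \ell-1-2b),\\
\beta_\Delta(\ell)&=\min(1-2a+\ell,\ 2k-1-2b-\ell).
\end{aligned}
\end{equation}
The path $\alpha_\Delta$, called highest in \cite{MY12}, is the only element of $\sP_\Delta$ through the point of $\Delta$.

A multisegment $\m=\Delta_1+\dots+\Delta_T\in\Mult_k$, with $\Delta_t=[a_t,b_t]$, is a \emph{ladder} if it can be numbered so that
\[
a_1>\dots>a_T\quad\text{and}\quad b_1>\dots>b_T.
\]
We always number ladders in this way. The module $L(\m)$ is then a \emph{snake module}. Write $\alpha_t=\alpha_{\Delta_t}$, $\beta_t=\beta_{\Delta_t}$ and $\ba=(\alpha_1,\dots,\alpha_T)$. By \eqref{eq:extreme},
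\begin{equation}\label{eq:monotone}
\alpha_1<\dots<\alpha_T\quad\text{and}\quad\beta_1<\dots<\beta_T\quad\text{pointwise}.
\end{equation}
Let $\sP_\m=\prod_t\sP_{\Delta_t}$. A tuple $\p=(p_1,\dots,p_T)\in\sP_\m$ is \emph{non-overlapping} if $p_1<\dots<p_T$ pointwise, and $\overline{\sP}_\m$ is the set of such tuples.

\begin{theorem}[{\cite[Section 5 and Theorem 6.1]{MY12}}]\label{thm:MY}
Let $\m=\m_M$ be a ladder. The $l$-weight spaces of $L(\m)$ are lines $\CC v_\p$ indexed by $\p\in\overline{\sP}_\m$. The $l$-weight of $v_\p$ is
\[
M\prod_{t=1}^T\prod_{\ell=1}^{k-1}A^{-1}_{\ell,\alpha_t(\ell)+1}A^{-1}_{\ell,\alpha_t(\ell)+3}\cdots A^{-1}_{\ell,p_t(\ell)-1}.
\]
In particular $v_{\ba}$ is a highest weight vector.
\end{theorem}

Let $\n=\sum_j\Gamma_j\in\Mult_k$ and let $(\ell_j,s_j)$ be the point of $\Gamma_j$. For $\p\in\sP_\m$ we put
\[
\n(\p)=\#\{j: p_t(\ell_j)=s_j\text{ for some }t\}.
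\]
When $\p$ is non-overlapping, this is also the number of pairs $(j,t)$ with $p_t(\ell_j)=s_j$.

\subsection{\texorpdfstring{$R$}{R}-matrices}\label{subsec:R}

We need three standard properties of the universal $R$-matrix $\cR(z)$. For (R1) and (R2) see \cite{Da98} and \cite[Section 2]{FM01}, or the summary in \cite[Section 2]{Z26}. Formula \eqref{eq:gamma} is the computation of \cite[Lemma 2.6]{FM01}. For (R3) see \cite{KS95,AK97}.

\begin{enumerate}
\item[(R1)] The action of $\cR(z)$ followed by the flip is an intertwiner $\cR_{V,W}(z):V(z)\otimes W\to W\otimes V(z)$ with coefficients in $\CC[[z]]$. It is natural in $V$ and $W$, and $\cR_{V,W\otimes W'}=(\id\otimes\cR_{V,W'})(\cR_{V,W}\otimes\id)$.

\item[(R2)] There is a factorization $\cR(z)=\cR^+\cR^0\cR^-$, in which $\cR^+-1$ is a formal sum of terms in $U\otimes U_{<0}$, and $\cR^--1$ is a formal sum of terms in $U\otimes U_{>0}$. On a tensor product of eigenvectors of $l$-weights $P$ and $Q$, the factor $\cR^0$ acts by a scalar $\gamma(P,Q)\in\CC[[z]]^\times$. This scalar is multiplicative in $P$ and in $Q$, and
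\begin{equation}\label{eq:gamma}
\gamma(A_{i,r+1}^{-1},Y_{i,s})=q\,\frac{1-zq^{r-s}}{1-zq^{r+2-s}},\qquad \gamma(A_{i,r+1}^{-1},Y_{j,s})=1\quad(i\ne j).
\end{equation}

\item[(R3)] Let $V,W$ be simple, with highest weight vectors $v,w$. Then $V(z)\otimes W$ is simple for generic $z$. The multiple $R_{V,W}(z)$ of $\cR_{V,W}(z)$ which sends $v\otimes w$ to $w\otimes v$ is rational in $z$, and $R_{W,V}(z^{-1})R_{V,W}(z)=\id$.
\end{enumerate}

Let $\oo(V,W)\ge0$ be the order of the pole of $R_{V,W}(z)$ at $z=1$. The leading coefficient
\[
r_{V,W}=\big((z-1)^{\oo(V,W)}R_{V,W}(z)\big)\big|_{z=1}
\]
is a non-zero morphism $V\otimes W\to W\otimes V$.

By \eqref{eq:sigma} and (R3), pulling $R_{W,V}(z)$ back along $\sigma$ gives $c(z)R_{V^\sigma,W^\sigma}(z)$, where $c(z)\neq 0$ is the coefficient of $R_{W,V}(z)$ on the product of the lowest weight vectors. That vector is obtained from the product of the highest weight vectors by an element of $U_q(\mathfrak{sl}_k)$, whose action does not involve $z$. Hence $c(z)$ is constant, and
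\begin{equation}\label{eq:osym}
\oo(L(\n),L(\m))=\oo(L(\m^\vee),L(\n^\vee)).
\end{equation}

\section{The criterion for simplicity}\label{sec:criterion}

\subsection{Simplicity and poles}

The next lemma and its proof follow \cite{KKKO15}; see also \cite{NT02}.

\begin{lemma}\label{lem:simple}
Let $V,W$ be simple modules.
\begin{enumerate}
\item If $V\otimes W$ is simple, then so is $W\otimes V$, and $\oo(V,W)=\oo(W,V)=0$.
\item Suppose that $\oo(V,V)=0$ and $R_{V,V}(1)=\id$. If $\oo(V,W)=\oo(W,V)=0$, then $V\otimes W$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism $r_{V,W}$ is injective, hence bijective. In particular it does not kill the product of the highest weight vectors, which forces $\oo(V,W)=0$. Now exchange $V$ and $W$.

(2) By (R3), $r=R_{V,W}(1)$ is invertible. Let $S\ne0$ be a submodule of $V\otimes W$. By (R1), the operator $(\id\otimes R_{V,W}(z))(R_{V,V}(z)\otimes\id)$ maps $V\otimes S$ into $S\otimes V$. At $z=1$ this reads
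\begin{equation}\label{eq:inclusion}
V\otimes r(S)\subset S\otimes V\qquad\text{inside }V\otimes W\otimes V.
\end{equation}
Let $V^*$ be the dual module for which the evaluation $V\otimes V^*\to\CC$ is a morphism. The contraction $r(S)\otimes V^*\to W$ is a non-zero morphism, so it is onto. Contracting the last factor of \eqref{eq:inclusion} with $V^*$ therefore gives $V\otimes W\subset S$.
\end{proof}

\subsection{The combinatorial condition \texorpdfstring{$\LC_k(\m,\n)$}{LCk(m,n)}}\label{subsec:LC}

We recall the definitions of \cite{BL22}. For segments of length less than $k$,
\begin{equation}\label{eq:prec}
[a,b]\prec_k[c,d]\quad\Longleftrightarrow\quad a<c,\quad b<d,\quad c\le b+1,\quad d<a+k.
\end{equation}
Given $\m=\sum_i\Delta_i$ and $\n=\sum_j\Gamma_j$ in $\Mult_k$, form the bipartite graph with parts
\[
X^{(k)}_{\m,\n}=\{(i,j):\Delta_i\prec_k\Gamma_j\},\qquad
Y^{(k)}_{\m,\n}=\{(i,j):\overleftarrow{\Delta_i}\prec_k\Gamma_j\},
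\]
in which $(i,j)\in X^{(k)}_{\m,\n}$ is joined to $(i',j')\in Y^{(k)}_{\m,\n}$ when
\[
i=i'\text{ and }\Gamma_{j'}\prec_k\Gamma_j,\qquad\text{or}\qquad j=j'\text{ and }\Delta_i\prec_k\Delta_{i'}.
\]
The condition $\LC_k(\m,\n)$ asks for an injection $X^{(k)}_{\m,\n}\to Y^{(k)}_{\m,\n}$ sending each vertex to one of its neighbours. Write $\partial S$ for the set of neighbours of $S\subset X^{(k)}_{\m,\n}$, and define the \emph{deficiency}
\[
\delta_k(\m,\n)=\max_{S}\big(|S|-|\partial S|\big)\ \ge0.
\]
By Hall's marriage theorem, $\LC_k(\m,\n)$ holds if and only if $\delta_k(\m,\n)=0$.

By \eqref{eq:prec}, $\Delta\prec_k\Gamma$ is equivalent to $\Gamma^\vee\prec_k\Delta^\vee$, and $\overleftarrow{\Delta}\prec_k\Gamma$ is equivalent to $\overleftarrow{\Gamma^\vee}\prec_k\Delta^\vee$. Thus $(i,j)\mapsto(j,i)$ identifies the graphs of $(\m,\n)$ and $(\n^\vee,\m^\vee)$, and
\begin{equation}\label{eq:dsym}
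\delta_k(\m,\n)=\delta_k(\n^\vee,\m^\vee).
\end{equation}

\subsection{Main result}

The pole order and the deficiency are given by the same maximum over paths. In the next two statements, $\m\in\Mult_k$ is a ladder and $\n\in\Mult_k$ is arbitrary.

\begin{proposition}\label{prop:pole}
Let $V=L(\m)$. Then
\begin{enumerate}
\item $\displaystyle\oo(V,L(\n))=\max_{\p\in\overline{\sP}_\m}\n(\p)-\n(\ba)$;
\item $\oo(V,V)=0$ and $R_{V,V}(1)=\id$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:hall}
We have $\displaystyle\delta_k(\n,\m)=\max_{\p\in\overline{\sP}_\m}\n(\p)-\n(\ba)$.
\end{proposition}

The proofs are in Sections~\ref{subsec:proofpole} and~\ref{subsec:proofhall}. The theorem follows at once.

\begin{theorem}\label{thm:main}
Let $\m,\n\in\Mult_k$, and assume that one of them is a ladder. Then $\oo(L(\m),L(\n))=\delta_k(\n,\m)$, and the following are equivalent:
\begin{enumerate}
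\item $\LC_k(\m,\n)$ and $\LC_k(\n,\m)$ hold;
\item $L(\m)\otimes L(\n)$ is simple.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\m$ is a ladder. The two propositions give $\oo(L(\m),L(\n))=\delta_k(\n,\m)$. Since $\m^\vee$ is a ladder too, \eqref{eq:osym} and \eqref{eq:dsym} give
\[
\oo(L(\n),L(\m))=\oo(L(\m^\vee),L(\n^\vee))=\delta_k(\n^\vee,\m^\vee)=\delta_k(\m,\n).
\]
So the formula holds with the ladder in either position, and (1) says that both pole orders vanish. By Lemma~\ref{lem:simple} and Proposition~\ref{prop:pole}(2), this is equivalent to the simplicity of the tensor product, in either order.
\end{proof}

\begin{example}
The following pair, adapted from \cite[Example 5.12]{BL22}, falls under neither case of \cite[Theorem 1.1]{BL22}. Let $k\ge3$ and
\[
\m=[0,1]+[-1,0],\qquad \n=[0,1]+[-1,-1]+[-1,-1]+[-2,-2]+[-3,-2].
\]
We have $X^{(k)}_{\m,\n}=\{(2,1)\}$, and this vertex is joined to $(1,1)$, so $\LC_k(\m,\n)$ holds. The points of $\n$ are $(2,-1)$, $(1,2)$ twice, $(1,4)$ and $(2,5)$. The first three lie on $\ba$, and $\n(\ba)=3$.

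If $k\ge4$, the tuple $(\beta_1,\beta_2)$ meets the last four points, so $\delta_k(\n,\m)>0$. If $k=3$, neither path can reach $(2,5)$. Moreover, a tuple meeting $(2,-1)$ has $p_1=\alpha_1$, and then misses $(1,2)$ or $(1,4)$. Thus $\delta_3(\n,\m)=0$. We conclude that
\[
L(Y_{2,-1}Y_{2,1})\otimes L(Y_{2,-1}Y_{1,2}^2Y_{1,4}Y_{2,5})
\]
is simple for $k=3$ and for no larger $k$.
\end{example}

\section{Proofs of the two propositions}\label{sec:proofs}

Throughout, $\m=\sum_{t=1}^T\Delta_t$ is a ladder with $\Delta_t=[a_t,b_t]$, and $\n=\sum_j\Gamma_j$, where $\Gamma_j=[c_j,d_j]$ has point $(\ell_j,s_j)$.

\subsection{Proof of Proposition \ref{prop:pole}}\label{subsec:proofpole}

Let $V,W$ be simple modules and let $w$ be a highest weight vector of $W$. The \emph{corner} of a linear map $f:V\otimes W\to W\otimes V$ is the endomorphism $f^\circ$ of the vector space $V$ defined by
\[
f(v\otimes w)\in w\otimes f^\circ(v)+W_{>0}\otimes V\qquad(v\in V).
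\]

\begin{lemma}\label{lem:corner}
If $f:V\otimes W\to W\otimes V$ is a non-zero morphism, then $f^\circ\ne0$.
\end{lemma}

\begin{proof}
Let $J=\sum_{i,r}x^-_{i,r}(V\otimes W)$. By \eqref{eq:coproduct}, we have $V\otimes x^-_{i,r}W_d\subset J+V\otimes W_{\le d}$. Induction on $d$ gives
\[
V\otimes W=V\otimes w+J.
\]
Both summands are graded by total depth. Let $e$ be the least depth in which $f$ is non-zero. Since $f$ vanishes in depth $e-1$, it kills the depth $e$ part of $J$. Hence $y=f(v\otimes w)\ne0$ for some $v\in V_e$. For the same reason, $x^+_{i,r}y=f(x^+_{i,r}(v\otimes w))=0$ for all $i,r$.

Write $y=y_d+y_{d+1}+\cdots$ with $y_n\in W_n\otimes V$ and $y_d\ne0$. By \eqref{eq:coproduct}, the component of $x^+_{i,r}y$ in $W_{d-1}\otimes V$ is $(x^+_{i,r}\otimes1)y_d$. So $y_d$ is killed by every $x^+_{i,r}\otimes1$, and $d=0$ because $W$ is simple. This means that $f^\circ(v)\ne0$.
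\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pole}]
(1) Let $V=L(\m)=L(M)$ and $W=L(\n)=L(N)$. Lemma~\ref{lem:corner}, applied to $r_{V,W}$, shows that $\oo(V,W)$ is the order of the pole of $R_{V,W}(z)^\circ$ at $z=1$.

We compute this corner with (R2). Let $P$ be the $l$-weight of $v_\p$. The factor $\cR^-$ fixes $v_\p\otimes w$, the factor $\cR^0$ multiplies it by $\gamma(P,N)$, and $\cR^+$ fixes it modulo $V\otimes W_{>0}$. Therefore $R_{V,W}(z)^\circ$ is diagonal in the basis $(v_\p)$, with entries $\theta_\p(z)=\gamma(P,N)/\gamma(M,N)$. By Theorem~\ref{thm:MY} and \eqref{eq:gamma}, this product telescopes to
\begin{equation}\label{eq:theta}
\theta_\p(z)=\prod_{j,t}q^{(p_t(\ell_j)-\alpha_t(\ell_j))/2}\;\frac{1-zq^{\alpha_t(\ell_j)-s_j}}{1-zq^{p_t(\ell_j)-s_j}}.
\end{equation}
As $q$ is not a root of unity, exactly $\n(\ba)$ numerators and $\n(\p)$ denominators vanish at $z=1$. This proves (1).

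(2) Take $\n=\m$, so that $\m(\ba)=T$. Let $\p\in\overline{\sP}_\m$ be different from $\ba$, and let $t$ be minimal with $p_t\ne\alpha_t$. The point of $\Delta_t$ lies on $\alpha_t$ but not on $p_t$. It lies on no other $p_u$ either, since $p_u=\alpha_u<\alpha_t$ for $u<t$ and $p_u\ge\alpha_u>\alpha_t$ for $u>t$. Hence $\m(\p)<T$.

It follows that $\oo(V,V)=0$, and that $\theta_\p(1)=0$ for $\p\ne\ba$, while $\theta_{\ba}=1$. So $R_{V,V}(1)^\circ$ is the projection onto $V_0$ along $V_{>0}$. This is also the corner of the identity of $V\otimes V$. By Lemma~\ref{lem:corner}, $R_{V,V}(1)-\id=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hall}}\label{subsec:proofhall}

Put $X=X^{(k)}_{\n,\m}$ and $Y=Y^{(k)}_{\n,\m}$. We first describe the graph in terms of paths.

\begin{lemma}\label{lem:graph}
We have
\[
X=\{(j,t):\alpha_t(\ell_j)<s_j\le\beta_t(\ell_j)\},\qquad
Y=\{(j,t):\alpha_t(\ell_j)\le s_j<\beta_t(\ell_j)\}.
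\]
The neighbours of $(j,t)\in X$ are
\begin{enumerate}
\item[(a)] the $(j,t')\in Y$ with $t'>t$, and
\item[(b)] the $(j',t)\in Y$ with $s_{j'}<s_j-|\ell_j-\ell_{j'}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:extreme}, the inequality $\alpha_t(\ell_j)<s_j$ says that $c_j<a_t$ and $d_j<b_t$, while $s_j\le\beta_t(\ell_j)$ says that
\begin{equation}\label{eq:close}
a_t\le d_j+1,\qquad b_t<c_j+k.
\end{equation}
Together these mean $\Gamma_j\prec_k\Delta_t$. The point of $\overleftarrow{\Gamma_j}$ is $(\ell_j,s_j+2)$, so the description of $Y$ follows by parity.

Let $(j,t)\in X$ and $(j',t')\in Y$. Then \eqref{eq:close} holds, and also $c_{j'}\le a_{t'}$ and $d_{j'}\le b_{t'}$. If $j=j'$, we get $a_t\le b_{t'}+1$ and $b_t<a_{t'}+k$, so $\Delta_{t'}\prec_k\Delta_t$ amounts to $t'>t$. If $t=t'$, we get $c_{j'}\le d_j+1$ and $d_{j'}<c_j+k$, so $\Gamma_j\prec_k\Gamma_{j'}$ amounts to $c_j<c_{j'}$ and $d_j<d_{j'}$. This is the inequality in (b).
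\end{proof}

Next, paths can be separated without losing any point. This kind of uncrossing is familiar from the lattice path form of Greene's theorem \cite{Gr74}.

\begin{lemma}\label{lem:uncross}
The maximum of $\n(\p)$ over $\sP_\m$ is attained on $\overline{\sP}_\m$.
\end{lemma}

\begin{proof}
Among the tuples attaining the maximum, choose $\p$ with $\sum_{t,\ell}t\,p_t(\ell)$ largest. Suppose that $p_t(\ell)\ge p_{t+1}(\ell)$ for some $t,\ell$. Replace $p_t$ and $p_{t+1}$ by the paths
\[
p=\min(p_t,p_{t+1})\quad\text{and}\quad p'=\max(p_t,\,p_{t+1},\,p+2).
\]
At each abscissa, this sorts the two values if they differ, and adds $2$ to the second if they agree. So the endpoints do not move, no point is lost, and the sum strictly increases. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hall}]
$(\ge)$ Given $\p\in\overline{\sP}_\m$, let
\begin{align*}
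S&=\{(j,t):\alpha_t(\ell_j)<s_j\le p_t(\ell_j)\}\subset X,\\
S'&=\{(j,t):\alpha_t(\ell_j)\le s_j<p_t(\ell_j)\}\subset Y.
\end{align*}
Then $|S|-|S'|=\n(\p)-\n(\ba)$, so it suffices to show that $\partial S\subset S'$. Let $(j,t)\in S$. A neighbour of type (a) satisfies $s_j\le p_t(\ell_j)<p_{t'}(\ell_j)$. A neighbour of type (b) satisfies $s_{j'}<p_t(\ell_j)-|\ell_j-\ell_{j'}|\le p_t(\ell_{j'})$. Both lie in $S'$.

$(\le)$ Given $S\subset X$, define paths
\begin{equation}\label{eq:envelope}
p_t(\ell)=\max\Big(\alpha_t(\ell),\ \max_{j:\,(j,t)\in S}\big(s_j-|\ell-\ell_j|\big)\Big).
\end{equation}
Since $s_j\le\beta_t(\ell_j)$ for $(j,t)\in S$, we have $\alpha_t\le p_t\le\beta_t$, so $\p\in\sP_\m$. Let
\[
E=S\sqcup\{(j,t):\alpha_t(\ell_j)=s_j\}.
\]
Then $|E|=|S|+\n(\ba)$, and $\alpha_t(\ell_j)\le s_j\le p_t(\ell_j)$ for all $(j,t)\in E$. We make two observations.
\begin{itemize}
\item If $(j,t)$ and $(j,t')$ are in $E$ with $t<t'$, then $(j,t')\in\partial S$. Indeed, by \eqref{eq:monotone},
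\[
\alpha_t(\ell_j)<\alpha_{t'}(\ell_j)\le s_j\le\beta_t(\ell_j)<\beta_{t'}(\ell_j).
\]
Hence $(j,t)\in S$ and $(j,t')\in Y$, and (a) applies.
\item If $(j,t)\in E$ and $s_j<p_t(\ell_j)$, then $(j,t)\in\partial S$. Indeed, $(j,t)\in Y$, and by \eqref{eq:envelope} some $(j',t)\in S$ has $s_j<s_{j'}-|\ell_j-\ell_{j'}|$, so (b) applies.
\end{itemize}
Thus $E\setminus\partial S$ contains at most one pair $(j,t)$ for each $j$, and such a pair has $p_t(\ell_j)=s_j$. Therefore
\[
|S|+\n(\ba)-|\partial S|\le|E\setminus\partial S|\le\n(\p),
\]
and Lemma~\ref{lem:uncross} completes the proof.
\end{proof}

\end{document}
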